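\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\Ric{\operatorname{Ric}}
\def\Vol{\operatorname{Vol}}
\def\dist{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise pinching and the homogeneity]{The curvature tensor, pointwise pinching and the homogeneity of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First we give a pointwise curvature characterization of K\"ahler C-spaces. In each dimension there is an open cone of K\"ahler curvature tensors such that a compact complex manifold is a C-space if and only if it admits a K\"ahler metric with curvature in this cone. The cone is a pinching condition around the K\"ahler-Einstein models. Secondly we prove the underlying rigidity theorem: a complete K\"ahler manifold which has at every point the curvature tensor of a given C-space is homogeneous. No derivative of the curvature is involved. The proof combines the Riemann-Roch formula with a determination of the infinitesimal symmetries of the curvature tensor of a C-space. Thirdly, for $b_2=1$, we use a recent theorem of Jiang-Li to characterize C-spaces by explicit curvature inequalities, one of which is shown to be sharp.
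\end{abstract}

\maketitle

\section{Introduction}

Two classes of compact complex manifolds are known to be characterized by the sign of the bisectional curvature of a K\"ahler metric. Positivity singles out $\mathbb{P}^n$, by Mori \cite{Mori} and Siu-Yau \cite{SY}. Nonnegativity singles out, among simply-connected manifolds, the compact Hermitian symmetric spaces, by Mok \cite{Mok}. The next natural class consists of the {\it K\"ahler C-spaces}, the compact simply-connected homogeneous K\"ahler manifolds. As complex manifolds these are the rational homogeneous spaces $G/P$. Campana-Peternell \cite{CP} conjectured that they are exactly the Fano manifolds with nef tangent bundle. A proof of this generalized Hartshorne conjecture appears in a recent preprint of Jiang-Li \cite{JL}.

The differential geometric counterpart of the conjecture asks for a curvature condition on K\"ahler metrics which can be met on the C-spaces and on no other manifold. Wu-Yau-Zheng \cite{WYZ} proposed the quadratic orthogonal bisectional curvature, but Chau-Tam \cite{ChauTam} found that it takes negative values on many C-spaces. Positive orthogonal Ricci curvature allows non-homogeneous examples \cite{NWZ}. Ni \cite{Ni} then introduced the cross quadratic bisectional curvature CQB and its dual $^d$CQB for this purpose. Their signs on C-spaces were studied in \cite{Ni, NZ, JZ}, and Li-Petersen \cite{LP} proved that all C-spaces have positive holomorphic sectional curvature. These works go from the homogeneity to the curvature. In this paper we give a condition for which the converse also holds.

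\begin{theorem}\label{thm:main}
For every $n$ there is an open $\mathsf{U}(n)$-invariant cone $\mathcal{C}_n$ of algebraic K\"ahler curvature tensors with the following property. A compact complex manifold $N^n$ is biholomorphic to a K\"ahler C-space if and only if it admits a K\"ahler metric whose curvature tensor lies in $\mathcal{C}_n$ at every point.
\end{theorem}

The cone consists of the tensors of positive scalar curvature which, after normalization by the scalar curvature, are $\varepsilon_n$-close to the curvature tensor of a K\"ahler-Einstein C-space (Definition \ref{def:cone}). There is no restriction on $b_2$ or on the type of $G$. Nothing is assumed about the volume, the variation of the scalar curvature, or the derivatives of the curvature. Thus Theorem \ref{thm:main} is a pointwise pinching theorem, like that of Ruh \cite{Ruh} for the sphere. Pinching theorems with other symmetric models are due to Min-Oo and Ruh \cite{MR} and, in the K\"ahler case, to Cao-Yang \cite{CY}. The constant $\varepsilon_n$ is not explicit, and $\mathcal{C}_n$ is in general not convex. In particular the theorem does not decide the conjectures on CQB and $^d$CQB in \cite{Ni, NZ}.

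For a non-symmetric model there is a difficulty even when the pinching constant is zero. Singer's criterion for homogeneity \cite{Singer} involves covariant derivatives of the curvature. The curvature tensor alone suffices when the model is an irreducible symmetric space, by Tricerri-Vanhecke \cite{TV}, since a Bochner formula then gives $\nabla R=0$. It does not suffice for general compact homogeneous models: some of the isoparametric hypersurfaces of Ferus-Karcher-M\"unzner \cite{FKM} are not homogeneous, yet have at each point the curvature tensor of a homogeneous one. Our second result rules this out for C-spaces.

\begin{theorem}\label{thm:rigid}
Let $(M, g_0)$ be a K\"ahler C-space with any invariant K\"ahler metric. Let $(N,g)$ be a complete K\"ahler manifold whose curvature tensor at every point is unitarily equivalent to that of $(M,g_0)$. Then $N$ is compact and simply-connected, and its holomorphic isometries act transitively.
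\end{theorem}

The proof is global. Kobayashi \cite{Ko}, and after him Ni \cite{Ni}, applied the Riemann-Roch formula to the structure sheaf in order to control $\pi_1$. We apply it to the tangent bundle in order to produce Killing fields. The isotropy algebra must preserve the curvature tensor, and we show that this leaves too little room for the orbits to be smaller than $N$.

When $b_2=1$ the pinching can be replaced with explicit inequalities, at the price of one global invariant. Let $H$ be the holomorphic sectional curvature and put $\deg C=\frac{1}{2\pi}\int_C\omega$ for a curve $C$. The {\it pseudoindex} of a Fano manifold is the least anticanonical degree of its rational curves.

\begin{theorem}\label{thm:b2}
For a compact K\"ahler manifold $N^n$ with $n\ge 2$ and $b_2=1$ the following are equivalent.

(i) $N$ is biholomorphic to a K\"ahler C-space.

(ii) $N$ is Fano, of pseudoindex $\iota$, and admits a K\"ahler metric with
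$$\Ric(X,\overline{X})+\iota\, R(X,\overline{X},Y,\overline{Y})>0 \quad \mbox{for all orthonormal } X, Y\in T'N.$$

(iii) $N$ admits a K\"ahler metric and a rational curve $C$ with
$$(\max H-\min H)\deg C<2.$$

The strict inequality in (iii) cannot be replaced with $\le$.
\end{theorem}

The classification needed in Theorem \ref{thm:b2} is supplied by \cite{JL}. Theorems \ref{thm:main} and \ref{thm:rigid} are independent of that work.

\section{Definitions and statements of results}

All manifolds are connected. We write $T'N$ for the holomorphic tangent bundle, $\omega=\sqrt{-1}g_{i\bar{j}}dz^i\wedge d\bar{z}^j$ and $dv=\omega^n/n!$. In a unitary frame $\Ric_{i\bar{j}}=\sum_k R_{i\bar{j}k\bar{k}}$ and $S=\sum_i\Ric_{i\bar{i}}$. The Ricci form $\rho$ represents $2\pi c_1(N)$. The Fubini-Study metric with $H=2$ has lines of degree one.

Through unitary frames, the curvature at a point determines a $\mathsf{U}(n)$-orbit in the Euclidean space of algebraic K\"ahler curvature tensors on $\mathbb{C}^n$. Each C-space $M$ has a homogeneous K\"ahler metric with $\Ric=g$, unique up to automorphisms. We denote its orbit by $\mathcal{O}_M$. In each dimension there are finitely many C-spaces. See Chapter 8 of \cite{Besse} for these and the other standard facts on C-spaces used below.

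\begin{definition}\label{def:cone}
Let $\mathcal{C}_n(\varepsilon)$ be the set of algebraic K\"ahler curvature tensors $R$ on $\mathbb{C}^n$ such that $S>0$ and
$$\dist\left(\frac{n}{S}R,\ \mathcal{O}_M\right)<\varepsilon$$
for some C-space $M$ of dimension $n$.
\end{definition}

This is an open invariant cone. Theorem \ref{thm:main} holds with $\mathcal{C}_n=\mathcal{C}_n(\varepsilon_n)$ for any sufficiently small $\varepsilon_n>0$.

For a curvature tensor $R$ let
$$\mathfrak{s}(R)\doteqdot\{A\in\mathfrak{u}(n): A\cdot R=0\}$$
be its {\it symmetry algebra}. It always contains the complex structure $J=\sqrt{-1}\operatorname{id}$. The main algebraic result of the paper, proved in Section 3, says that the curvature of a C-space has only the evident infinitesimal symmetries.

\begin{theorem}\label{thm:stab}
Let $M=G/P$, with $G$ simple, carry a K\"ahler metric invariant under a compact real form of $G$, and let $\mathfrak{l}\subset\mathfrak{u}(n)$ be the isotropy algebra of that compact group. Exclude the three presentations
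\begin{equation}\label{eq:exc}
(C_r,\alpha_1),\qquad (B_r,\alpha_r),\qquad (G_2,\alpha_1),
\end{equation}
where $r\ge2$ and in the last case $\alpha_1$ is the short simple root. Then $\mathfrak{s}(R)=\mathfrak{l}+\mathbb{R}J$.
\end{theorem}

No C-space is lost by the exclusion. The spaces in (\ref{eq:exc}) are $\mathbb{P}^{2r-1}$, the spinor varieties and the quadric $Q^5$. They have $b_2=1$, so their invariant K\"ahler metrics are the symmetric ones, and we present them by the larger groups of types $A_{2r-1}$, $D_{r+1}$ and $B_3$.

In Section 4 we deduce Theorem \ref{thm:rigid}. The same argument gives a characterization which does not refer to a model. Let
$$\chi(N,T'N)=\int_N\operatorname{ch}(T'N)\operatorname{Td}(N).$$

\begin{theorem}\label{thm:RR}
Let $(N^n,g)$ be a Fano manifold with a K\"ahler metric of constant scalar curvature which is not symmetric. Then
\begin{equation}\label{eq:RR}
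\chi(N,T'N)\le 2n-1+\min_{x\in N}\dim\mathfrak{s}(R_x).
\end{equation}
If equality holds, $(N,g)$ is homogeneous. Conversely, equality holds for every non-symmetric invariant K\"ahler metric on $G/P$ with $G$ simple.
\end{theorem}

Both sides of (\ref{eq:RR}) are computed from the curvature tensor without differentiating it.

Theorem \ref{thm:main} is proved in Section 5 by the K\"ahler-Ricci flow. In Section 6 we prove Theorem \ref{thm:b2}, together with the following sufficient condition, which is pointwise, explicit and convex.

\begin{corollary}\label{cor:convex}
A compact K\"ahler manifold with $n\ge2$, $b_2=1$ and
$$\Ric(X,\overline{X})+(n+1)R(X,\overline{X},Y,\overline{Y})>0$$
for all orthonormal $X,Y$ is biholomorphic to a C-space.
\end{corollary}

This condition holds on the irreducible compact Hermitian symmetric spaces and on an infinite family of non-symmetric C-spaces.

\section{Symmetries of the curvature and the proof of Theorem \ref{thm:stab}}

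Let $\Phi$ be the root system of $\mathfrak{g}$, and let $\mathfrak{t}\subset\mathfrak{l}$ be the Lie algebra of a maximal torus. If all roots have the same length we call them long. Choose root vectors with $(E_\alpha,E_{-\alpha})=1$ for the Killing form, $\overline{E}_\alpha=-E_{-\alpha}$, and $[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}$ with $N_{\alpha,\beta}$ real. If $\beta-p\alpha,\dots,\beta+q\alpha$ is the full root string, then
\begin{equation}\label{eq:N}
N_{\alpha,\beta}^2=\tfrac12\, q(p+1)|\alpha|^2 .
\end{equation}

The metric is given by a dominant real weight $\lambda\ne0$. Put
$$h_\alpha=(\lambda,\alpha),\qquad \Psi=\{\alpha\in\Phi: h_\alpha>0\}.$$
The roots of $\mathfrak{l}$ are those with $h_\alpha=0$. The holomorphic tangent space $\mathfrak{m}^+$ at the base point has the orthogonal basis $\{E_\alpha\}_{\alpha\in\Psi}$, with $|E_\alpha|^2=h_\alpha$. Let $\mathfrak{m}^-$ be its conjugate, and let the subscript $+$ denote the projection to $\mathfrak{m}^+$. In the usual coordinates, (\ref{eq:exc}) lists the cases in which $\lambda$ is, up to the Weyl group and a factor, equal to $e_1$ in type $C_r$, to $e_1+\cdots+e_r$ in type $B_r$, or to a short root in type $G_2$.

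The curvature of a C-space was computed by Itoh \cite{Itoh}; see also \cite{ChauTam}. We need it in the following form.

\begin{lemma}\label{lm:curv}
Let $\alpha,\beta,\gamma\in\Psi$ with $h_\gamma\ge\max(h_\alpha,h_\beta)$, and put
$$u=[[E_\alpha,E_{-\gamma}],E_\beta],\qquad v=[[E_\beta,E_{-\gamma}],E_\alpha].$$
Then
\begin{equation}\label{eq:curv}
R(E_\alpha,\overline{E}_\gamma)E_\beta=\frac{(h_\alpha u+h_\beta v)_+}{h_\alpha+h_\beta},\qquad v-u=[E_{-\gamma},[E_\alpha,E_\beta]].
\end{equation}
In particular the holomorphic sectional curvature in the direction $E_\alpha$ is $|\alpha|^2/h_\alpha$. If $\alpha\ne\beta$ and $\alpha-\beta\notin\Phi$, then $R(E_\alpha,\overline{E}_\alpha,E_\beta,\overline{E}_\beta)\le0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Nomizu map of the Levi-Civita connection, extended by $\Lambda=\operatorname{ad}$ on $\mathfrak{l}$. Then $R(X,Y)=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y])$ (Chapter X of \cite{KN}). The connection is torsion free and preserves types, which gives the first formula below. Compatibility with the metric then gives the second:
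$$\Lambda(E_{-\gamma})E_\beta=[E_{-\gamma},E_\beta]_+,\qquad \Lambda(E_\alpha)E_\beta=\frac{h_\beta}{h_\alpha+h_\beta}[E_\alpha,E_\beta].$$
By the assumption on $h_\gamma$ we have $\Lambda(E_{-\gamma})E_\beta=0$ and $[E_\alpha,E_{-\gamma}]\in\mathfrak{l}_{\mathbb{C}}+\mathfrak{m}^-$. Hence
$$R(E_\alpha,\overline{E}_\gamma)E_\beta=\frac{h_\beta}{h_\alpha+h_\beta}[E_{-\gamma},[E_\alpha,E_\beta]]_++u_+ .$$
The formula for $v-u$ is the Jacobi identity, and (\ref{eq:curv}) follows. The case $\alpha=\beta=\gamma$ gives the holomorphic sectional curvature.

For the last assertion we may assume $h_\alpha\le h_\beta$ and take $\gamma=\beta$. Then $u=0$ and $v=(\alpha,\beta)E_\alpha$. Moreover $(\alpha,\beta)\le0$ because $\alpha-\beta$ is not a root.
\end{proof}

We first find the diagonal symmetries.

\begin{proposition}\label{prop:torus}
Suppose that $A\in\mathfrak{s}(R)$ satisfies $AE_\alpha=\sqrt{-1}\,w_\alpha E_\alpha$ for all $\alpha\in\Psi$. Then $w$ is the restriction to $\Psi$ of an affine function. Hence $\mathfrak{t}+\mathbb{R}J$ is a maximal abelian subalgebra of $\mathfrak{s}(R)$.
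\end{proposition}

\begin{proof}
Fix a simple root $\mu$, and call a pair $(\delta,\delta+\mu)$ of elements of $\Psi$ an {\it edge}. We claim that $w_{\delta+\mu}-w_\delta$ is the same for all edges. Every element of $\Psi$ is joined to the highest root within $\Psi$ by adding simple roots, so the claim implies that $w$ is affine. The weights of $\mathfrak{t}$ on $\mathfrak{m}^+$ are distinct, so the centralizer of $\mathfrak{t}$ is diagonal and the last assertion follows as well.

Take two distinct edges $(\delta,\alpha)$ and $(\beta,\gamma)$, ordered so that $h_\delta\le h_\beta$. Call them {\it linked} if $R(E_\alpha,\overline{E}_\gamma,E_\beta,\overline{E}_\delta)\ne0$. For linked edges, $A\cdot R=0$ gives $w_\alpha-w_\delta=w_\gamma-w_\beta$. It therefore suffices to join any two edges by a sequence of links.

Lemma \ref{lm:curv} applies. Both $u$ and $v$ are real multiples of $E_\delta$, and $v\ne0$ since $\beta-\gamma=-\mu$ and $\alpha-\mu=\delta$ are roots. If $\gamma-\alpha\notin\Phi$ then $u=0$, and if $\alpha+\beta\notin\Phi$ then $u=v$. In both cases the edges are linked. So suppose that
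\begin{equation}\label{eq:bad}
\alpha+\beta=\gamma+\delta\in\Phi,\qquad \gamma-\alpha=\beta-\delta\in\Phi .
\end{equation}
A root string in the direction of a long root has at most two elements. If $\beta$ were long, (\ref{eq:bad}) would give $\langle\alpha,\beta^\vee\rangle=-1$ and $\langle\delta,\beta^\vee\rangle=1$. Then $\langle\mu,\beta^\vee\rangle=-2$, so $\mu=-\beta$, which is absurd. In the same way, if $\delta$, $\alpha$ or $\gamma$ were long we would get $\mu=-\delta$, $\mu=\alpha$ or $\mu=\gamma$, all impossible. Thus {\it an edge with a long end is linked to every other edge}. This settles the types $A$, $D$, $E$. It also settles $G_2$, where for each simple root only one pair of positive short roots differs by that root.

In the types $B$, $C$, $F$, assume (\ref{eq:bad}), so that $\alpha,\beta,\gamma,\delta$ are short, say of squared length $s$. Since
$$|\alpha+\beta|^2+|\gamma-\alpha|^2+|\mu|^2=|\alpha|^2+|\beta|^2+|\gamma|^2+|\delta|^2=4s,$$
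exactly one of $\alpha+\beta$, $\gamma-\alpha$, $\mu$ is long. By (\ref{eq:N}), $N_{a,b}^2=\frac12|a+b|^2$ whenever $a,b$ are short and $a+b$ is a root. The coefficient of $E_\delta$ in $u$ is $([E_\alpha,E_{-\gamma}],[E_\beta,E_{-\delta}])$, and there are similar expressions for $v$ and $v-u$. So the coefficients in $u$, $v$, $v-u$ have absolute values
$$\tfrac12|\gamma-\alpha|^2,\qquad \tfrac12|\mu|^2,\qquad \tfrac12|\alpha+\beta|^2 .$$
If $\alpha+\beta$ is short, the first two numbers are $s/2$ and $s$ in some order, and the third is $s/2$. Then $u$ and $v$ have the same sign, and the edges are linked. Hence {\it two edges are linked unless their four ends and $\mu$ are short and $\alpha+\beta$ is a long root}. It remains to consider a short $\mu$.

In type $B_r$ the sum of two short roots is never a short root, so all edges are linked.

In type $F_4$ the short roots orthogonal to $\mu$ span $\mu^\perp$. The dominant weight $\lambda$ is not proportional to the simple root $\mu$. So one of these short roots, say $\beta$, lies in $\Psi$. The edge $(\beta,\beta+\mu)$ has a long end and is linked to all others.

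In type $C_r$ write $\mu=e_i-e_{i+1}$ and $\lambda=(\lambda_1,\dots,\lambda_k,0,\dots,0)$ with $\lambda_k>0$. By (\ref{eq:exc}), $k\ge2$. If $i\le k$, the edge $(e_i+e_{i+1},2e_i)$ has a long end. If $i>k$, the edges are
$$P_j=(e_j+e_{i+1},\,e_j+e_i),\qquad Q_j=(e_j-e_i,\,e_j-e_{i+1}),\qquad 1\le j\le k .$$
The sum $\alpha+\beta$ is a long root only for the pairs $\{P_j,Q_j\}$. Since $k\ge2$, these are joined through an edge with a different index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The Lie algebra $\mathfrak{s}(R)$ is compact and $J$ is central in it. By Proposition \ref{prop:torus} its roots may be regarded as weights of $\mathfrak{t}$. Its root spaces are one dimensional, so it suffices to prove that each of its roots $\mu$ is a root of $\mathfrak{l}$.

Consider the action on $\mathfrak{m}^+$ of the $\mathsf{SU}(2)$ attached to $\mu$. It preserves $R$. For $\alpha\in\Psi$ call $(\alpha+\mathbb{Z}\mu)\cap\Psi$ a {\it segment}. The span of the root vectors in a segment is an $\mathsf{SU}(2)$-module whose weights are distinct and of one parity, so it is irreducible. This has two consequences.

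(a) The Weyl element interchanges the two ends of a segment. By Lemma \ref{lm:curv}, $|\alpha|^2/h_\alpha$ takes the same value at the two ends.

(b) The $\mathsf{SU}(2)$-weight $m(\alpha)$ of $E_\alpha$ is $0$ on segments with one element, and $\pm1$ on segments with two. By Proposition \ref{prop:torus} it is an affine function of $\alpha$.

We first show that $\mu\in\Phi$. Some segment has at least two elements. If it has exactly two, $\mathsf{SU}(2)$ is transitive on the unit sphere of its span. On that plane the holomorphic sectional curvature is then a positive constant, so the bisectional curvature is positive. By Lemma \ref{lm:curv}, $\mu\in\Phi$. If the segment contains $\beta-\mu,\beta,\beta+\mu$, then one of the roots $\beta\pm\mu$ has positive inner product with $\beta$, and again $\mu\in\Phi$.

It remains to exclude $h_\mu\ne0$. Replacing $\mu$ with $-\mu$ if necessary, suppose that $h_\mu>0$. Each segment with at least two elements is a terminal part of a full $\mu$-string of $\Phi$. By (a) its top is a longer root than its bottom. The two ends of a full string have equal length, so {\it no full $\mu$-string with at least two elements is contained in $\Psi$}. On the other hand some segment has at least two elements. Hence there is a full string with at least three, and $\mu$ is short. This disposes of the types $A$, $D$, $E$.

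In type $G_2$ that string is $\eta,\eta+\mu,\eta+2\mu,\eta+3\mu$ with $\eta$ long, and the segment starts at $\eta+\mu$ or at $\eta+2\mu$. By (a), $h$ is three times as large at its top as at its bottom. This gives $h_\eta=0$ in the first case and $h_{2\eta+3\mu}=0$ in the second. Thus $\lambda$ is orthogonal to a long root, hence proportional to a short root. This is excluded by (\ref{eq:exc}).

In the types $B$, $C$, $F$ the segment is $\{\beta,\beta+\mu\}$, with $\beta$ short and orthogonal to $\mu$. By (a) and (b),
\begin{equation}\label{eq:seg}
h_\beta=h_\mu,\qquad m(\beta)\ne0 .
\end{equation}
Moreover, in these types a root $\delta\ne-\mu$ with $(\delta,\mu)<0$ is the bottom of a full string with at least two elements. If $\delta$ were in $\Psi$, the whole string would be. Therefore
\begin{equation}\label{eq:obtuse}
\delta\in\Phi,\quad (\delta,\mu)<0\quad\Longrightarrow\quad h_\delta\le0 .
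\end{equation}
We now use the Weyl group to put $\mu$ and $\beta$ in standard position. The coordinates $\lambda_l$ of $\lambda$ need no longer be ordered.

In type $C_r$ take $\mu=e_1+e_2$ and $\beta=e_1-e_2$. By (\ref{eq:seg}), $\lambda_2=0$. Applying (\ref{eq:obtuse}) to $\pm e_l-e_2$ gives $\lambda_l=0$ for $l\ge3$. This is excluded by (\ref{eq:exc}).

In the types $B_r$ and $F_4$ take $\mu=e_1$ and $\beta=e_2$, so that $\lambda_1=\lambda_2=a>0$. Let $l\ge3$. Applying (\ref{eq:obtuse}) to $\pm e_l-e_1$ gives $|\lambda_l|\le a$. If $|\lambda_l|<a$, the roots $e_2\pm e_l$ lie in $\Psi$ and each forms a segment by itself. By (b), $m$ then vanishes at their midpoint $e_2$, contrary to (\ref{eq:seg}). So $|\lambda_l|=a$ for all $l$. In type $B_r$ this is excluded by (\ref{eq:exc}). In type $F_4$ one of the roots $\delta=\frac12(-e_1+e_2\pm e_3\pm e_4)$ has $h_\delta=a>0$, contrary to (\ref{eq:obtuse}).
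\end{proof}

\section{The Riemann-Roch formula and the homogeneity}

Let $\mathfrak{k}$ be the Lie algebra of the compact group of holomorphic isometries of a compact K\"ahler manifold $(N,g)$. The isotropy algebra $\mathfrak{k}_x$ acts faithfully on $T'_xN$, and $\mathfrak{k}_x\subset\mathfrak{s}(R_x)$.

\begin{lemma}\label{lm:count}
Let $(N^n,g)$ be Fano with constant scalar curvature, and let $x$ lie on a principal orbit. Then $\chi(N,T'N)\le\dim\mathfrak{k}$. Moreover, either $(N,g)$ is symmetric or $\dim\mathfrak{k}_x\le\dim\mathfrak{s}(R_x)-1$.
\end{lemma}

\begin{proof}
Since $T'N\cong\Omega^{n-1}\otimes K_N^{-1}$, the Akizuki-Nakano theorem gives $H^q(N,T'N)=0$ for $q\ge2$. Hence $\chi(N,T'N)\le h^0(N,T'N)$. The scalar curvature is constant and $b_1=0$, so the Matsushima-Lichnerowicz theorem (Chapter 2 of \cite{Besse}) gives $H^0(N,T'N)\cong\mathfrak{k}\otimes\mathbb{C}$. This proves the first assertion.

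If $J\notin\mathfrak{k}_x$, then $\mathfrak{k}_x$ is a proper subalgebra of $\mathfrak{s}(R_x)$. Suppose that $J\in\mathfrak{k}_x$. The isotropy group of a point on a principal orbit acts trivially on the normal space of the orbit. So this normal space is zero and $N$ is homogeneous. Furthermore $\exp(\pi J)$ is the geodesic symmetry at $x$, so $N$ is symmetric.
\end{proof}

We shall also use Bott's theorem \cite{Bott} that $H^q(M,T'M)=0$ for $q\ge1$ on any C-space $M$. In the setting of Theorem \ref{thm:stab} it gives
\begin{equation}\label{eq:model}
\chi(M,T'M)\ge\dim_{\mathbb{C}}\mathfrak{g}=2n+\dim\mathfrak{l}\ge2n-1+\dim\mathfrak{s}(R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:RR}]
The minimum of $\dim\mathfrak{s}(R_x)$ is attained on an open set, hence at a point $x$ of a principal orbit. By Lemma \ref{lm:count},
$$\chi(N,T'N)\le\dim(\mathfrak{k}/\mathfrak{k}_x)+\dim\mathfrak{s}(R_x)-1 .$$
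This gives (\ref{eq:RR}). Equality forces the orbit of $x$ to have dimension $2n$, so it is all of $N$. The converse is (\ref{eq:model}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $R_0$ be the curvature tensor of $(M,g_0)$. All K\"ahler metrics on $M$ invariant under a given transitive compact group have proportional volume forms, hence the same positive Ricci form. So $\Ric(g)$ is bounded below by a positive constant. Thus $N$ is compact and Fano, and it is simply-connected by \cite{Ko}.

We first reduce to the case of a simple group. Write $(M,g_0)$ as a product of C-spaces $M_j$ of simple groups, and let $\bigoplus V_j$ be the corresponding decomposition of the real tangent space. On vectors taken from the summands, $R_0$ vanishes unless all four lie in the same $V_j$. Since $\Ric>0$, a vector $W$ with $R_0(X,Y,U,W)=0$ for all $X,Y,U\in V_j$ is orthogonal to $V_j$.

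Let $A\in\mathfrak{s}(R_0)$, $X,Y,U\in V_j$ and $W\perp V_j$. The equation $(A\cdot R_0)(X,Y,U,W)=0$ reduces to $R_0(X,Y,U,AW)=0$. So $\mathfrak{s}(R_0)$ preserves each $V_j$. The unitary frames of $N$ in which $R=R_0$ form a principal bundle for the stabilizer of $R_0$. As $N$ is simply-connected, this bundle reduces to the identity component. Hence the $V_j$ define $J$-invariant distributions on $N$.

For local sections $X,Y,U$ of $V_j$ and $Z,W$ of $V_j^\perp$, consider the second Bianchi identity
$$(\nabla_ZR)(X,Y,U,W)+(\nabla_XR)(Y,Z,U,W)+(\nabla_YR)(Z,X,U,W)=0 .$$
The last two terms vanish, since each has two arguments in $V_j$ and two in $V_j^\perp$. The first equals $-R(X,Y,U,\nabla_ZW)$. So $\nabla_ZW\in V_j^\perp$. The same argument applies with $V_j$ and $V_j^\perp$ interchanged, and it follows that $V_j$ is parallel. By the de Rham theorem $N$ is a K\"ahler product whose factors have the curvature tensors of the $M_j$. We may thus assume that $M$ is as in Theorem \ref{thm:stab}.

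Each Chern form of top degree is a constant multiple of $dv$, with the same constant on $N$ as on $M$. So the Chern numbers of $N$ are those of $M$ multiplied by $\Vol(N)/\Vol(M)$. Both manifolds are Fano and have Todd genus one, so this factor is one. By the Riemann-Roch formula and (\ref{eq:model}),
$$\chi(N,T'N)=\chi(M,T'M)\ge2n-1+\dim\mathfrak{s}(R_0).$$
The scalar curvature of $N$ is constant. Either $N$ is symmetric, or equality holds in (\ref{eq:RR}). In both cases $N$ is homogeneous.
\end{proof}

\section{Pointwise pinching and the proof of Theorem \ref{thm:main}}

The K\"ahler-Einstein metric of a C-space has curvature in $\mathcal{C}_n(\varepsilon)$ for every $\varepsilon>0$. For $n=1$ the converse is the Gauss-Bonnet theorem. Let $n\ge2$ and suppose that the converse fails for every $\varepsilon$. Then there are compact K\"ahler manifolds $(N_i,g_i)$, none biholomorphic to a C-space, with curvature in $\mathcal{C}_n(\varepsilon_i)$ and $\varepsilon_i\to0$.

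The finitely many compact orbits $\mathcal{O}_M$ are pairwise equal or disjoint, and $N_i$ is connected. After passing to a subsequence there is therefore one C-space $M$ such that
\begin{equation}\label{eq:pinch}
\dist(\kappa^{-1}R,\mathcal{O}_M)<\varepsilon_i\quad\mbox{on } N_i,\qquad\mbox{where }\kappa\doteqdot S/n>0 .
\end{equation}
Let $V$ be the volume of $M$ in its metric with $\Ric=g$, and scale $g_i$ to have volume $V$. Below, $c$ and $C$ denote positive constants depending only on $M$, and we often omit the index $i$.

There is no pointwise bound for $\kappa$. We shall show that $\kappa\to1$ in $L^n$, the scale invariant norm in real dimension $2n$, and then smooth the metrics. Smoothing by the Ricci flow under such critical integral bounds goes back to D. Yang \cite{Yang}. We include the estimates that we need.

\begin{lemma}\label{lm:kappa}
For large $i$, $N_i$ has $\Ric>0$ and the same Chern numbers as $M$. Moreover $\int_{N_i}|\kappa-1|^n\,dv\to0$.
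\end{lemma}

\begin{proof}
By (\ref{eq:pinch}), $\Ric=\kappa(g+O(\varepsilon_i))$, so $N_i$ is Fano. If $P$ is a polynomial of weight $n$ in the Chern classes, its Chern-Weil form on $N_i$ is
$$\left(\frac{P[M]}{V}+O(\varepsilon_i)\right)\kappa^n\,dv .$$
The Todd genus of both manifolds is one, so $\int\kappa^n\,dv\to V$. Hence every Chern number of $N_i$ tends to that of $M$. Being integers, they agree for large $i$. In particular $\int\rho^n=n!\,V=\int\omega^n$.

For two K\"ahler forms the Khovanskii-Teissier inequality (see \cite{Dem}) states that
$$\int\rho\wedge\omega^{n-1}\ge\Big(\int\rho^n\Big)^{\frac1n}\Big(\int\omega^n\Big)^{\frac{n-1}{n}} .$$
Since $\rho\wedge\omega^{n-1}=\kappa\,\omega^n$, this gives $\int\kappa\,dv\ge V$. Finally,
$$|\kappa-1|^n\le\kappa^n-1-n(\kappa-1).$$
For $\kappa\ge1$ this follows from the binomial formula. For $\kappa\le1$ the right side is $(1-\kappa)\sum_{j=0}^{n-1}(1-\kappa^j)\ge(1-\kappa)^2$. Integration completes the proof.
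\end{proof}

Let $\mathcal{K}$ be the convex hull of $\mathcal{O}_M$, and put
$$f\doteqdot\dist(R,\mathcal{K}),\qquad E\doteqdot\Ric-g .$$
Then $|R|\le C+f$. By (\ref{eq:pinch}) and Lemma \ref{lm:kappa},
\begin{equation}\label{eq:small}
a_i\doteqdot\int_{N_i}\left(f^n+|E|^2\right)dv\longrightarrow0 .
\end{equation}

A theorem of Sprouse \cite{Sp} says that a closed $d$-manifold with $\Ric\ge0$ has diameter less than $\pi+1$ if the average of $(d-1-\Ric_{\min})_+$ is below a positive constant depending only on $d$. Here $\Ric_{\min}$ is the least Ricci eigenvalue. By (\ref{eq:small}) it applies after a fixed rescaling, so the diameters of the $N_i$ are bounded. As $\Ric>0$ and the volume is fixed, their Sobolev constants are bounded as well \cite{Croke}.

Now run the K\"ahler-Ricci flow $\partial_tg=-\Ric+g$ from $g_i$ on its maximal interval $[0,T_i)$, and define $f$ and $E$ at each time. We only consider $t\le1$, where this flow differs from the Ricci flow by a bounded rescaling and a change of time. The positivity of $S$ is preserved. Hence $\partial_t\,dv=(n-S)\,dv\le n\,dv$, and the volume is at most $e^nV$.

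By Ye \cite{Ye} and Zhang \cite{Zhang}, along the Ricci flow on a bounded time interval one has the Sobolev inequality
$$\|\phi\|^2_{L^{\frac{2n}{n-1}}}\le C\int\left(|\nabla\phi|^2+(S+1)\phi^2\right)dv .$$
The constant depends only on the dimension, the length of the interval, the initial Sobolev constant, and lower bounds for the initial volume and scalar curvature. So it is independent of $i$. Since $S\le C(1+f)$, H\"older's inequality shows that for all sufficiently small $\eta>0$, at any time when $\|f\|_{L^n}\le\eta$,
\begin{align}
\|\phi\|^2_{L^{\frac{2n}{n-1}}}&\le C\int\left(|\nabla\phi|^2+\phi^2\right)dv,\label{eq:sob}\\
\int f\phi^2\,dv&\le C\eta\int\left(|\nabla\phi|^2+\phi^2\right)dv.\label{eq:absorb}
\end{align}
Here $C$ does not depend on $\eta$. As usual, (\ref{eq:sob}) implies that
\begin{equation}\label{eq:ball}
\Vol B(x,r)\ge c\,r^{2n}\qquad\mbox{for } r\le1 .
\end{equation}

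\begin{lemma}\label{lm:flow}
There is $\tau\in(0,1)$ such that for large $i$ we have $T_i>\tau$, the estimate (\ref{eq:ball}) holds on $[0,\tau]$, and for $0<t\le\tau$
$$|R|\le\frac1t,\qquad\int f^n\,dv\le a_i+Ct,\qquad\int|E|^2\,dv\le Ca_i .$$
\end{lemma}

\begin{proof}
In evolving unitary frames the curvature satisfies $(\partial_t-\Delta)R=R*R-R$. The function $\dist(\cdot,\mathcal{K})$ is convex, $\mathsf{U}(n)$-invariant and $1$-Lipschitz, and so are its radial mollifications. Applying these to $R$ and passing to the limit gives
$$(\partial_t-\Delta)f\le C(1+f^2)$$
in the sense of distributions. The tensor $E$ satisfies the linear equation $\partial_tE=\Delta_LE+E$, with $\Delta_L$ the Lichnerowicz Laplacian. By Kato's inequality,
$$(\partial_t-\Delta)|E|^2\le-c\,\big|\nabla|E|\big|^2+C(1+f)|E|^2 .$$
Integrating by parts, we obtain
\begin{align*}
\frac{d}{dt}\int f^n\,dv&\le-c\int|\nabla f^{n/2}|^2\,dv+C\int\left(1+f^{n+1}\right)dv,\\
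\frac{d}{dt}\int|E|^2\,dv&\le-c\int\big|\nabla|E|\big|^2\,dv+C\int(1+f)|E|^2\,dv .
\end{align*}
Apply (\ref{eq:absorb}) with $\phi=f^{n/2}$ and with $\phi=|E|$. If $\eta$ is small, then as long as $\|f\|_{L^n}\le\eta$,
$$\frac{d}{dt}\int f^n\,dv\le C,\qquad\frac{d}{dt}\int|E|^2\,dv\le C\int|E|^2\,dv .$$
Choose $\tau$ with $C\tau\le\eta^n/2$. When $a_i<\eta^n/2$, a continuity argument shows that $\|f\|_{L^n}\le\eta$ for all $t\le\tau$ with $t<T_i$. The two integral estimates and (\ref{eq:ball}) hold at these times.

Suppose that there is a first such time $t_0$ at which $t_0|R|(x_0,t_0)=1$ for some $x_0$. Then $|R|\le2/t_0$ on $[t_0/2,t_0]$, and Shi's estimate \cite{Shi} gives $|\nabla R|\le Ct_0^{-3/2}$ at time $t_0$. So $|R|\ge1/(2t_0)$ on a ball of radius $c\sqrt{t_0}$ about $x_0$. If $\tau$ is small, $f\ge1/(4t_0)$ on this ball. By (\ref{eq:ball}), $\int f^n\,dv\ge c_1$ for a constant $c_1>0$ independent of $\eta$, $\tau$ and $i$. We fix $\eta$ with $\eta^n<c_1$, and then $\tau$ as above. This excludes $t_0$. Hence $t|R|<1$ up to time $\min(\tau,T_i)$, which also forces $T_i>\tau$.
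\end{proof}

We can now finish the proof. At time $\tau/2$ the curvature is bounded, (\ref{eq:ball}) holds and the total volume is bounded. So the injectivity radius is bounded below and the diameter is bounded above. By Hamilton's compactness theorem \cite{Ham}, a subsequence of the flows converges smoothly for $t\in(0,\tau)$, after pulling back by diffeomorphisms, to a flow on a compact manifold $N_\infty$. The complex structures $J_i$ are parallel and orthogonal. So we may assume that they converge smoothly to a complex structure $J_\infty$ for which the limit is K\"ahler.

By Lemma \ref{lm:flow}, $E=0$ in the limit. The limit flow is therefore a fixed K\"ahler-Einstein metric $g_\infty$. It satisfies $\int f^n\,dv\le Ct$ for every $t\in(0,\tau)$, and the left side does not depend on $t$. Hence the curvature of $g_\infty$ lies in $\mathcal{K}$ everywhere.

We claim that it lies in $\mathcal{O}_M$. The manifold $N_\infty$ has the Chern numbers of $N_i$ for large $i$, which are those of $M$. The number $c_1^n$ gives $\Vol(N_\infty)=V$. For a K\"ahler metric with $\Ric=g$, the number $(c_1^2-2c_2)c_1^{n-2}$ is a nonzero dimensional multiple of $\int(n-|R|^2)\,dv$, where $|R|^2=\sum|R_{i\bar{j}k\bar{l}}|^2$. Therefore
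$$\int_{N_\infty}|R|^2\,dv=r_M^2\,V,$$
where $r_M$ is the common norm of the tensors in $\mathcal{O}_M$. The set $\mathcal{K}$ lies in the ball of radius $r_M$, and by strict convexity it meets the boundary sphere exactly in $\mathcal{O}_M$. This proves the claim.

By Theorem \ref{thm:rigid}, $(N_\infty,J_\infty)$ is a C-space. By Bott's theorem $H^1(N_\infty,T'N_\infty)=0$. Kuranishi's theorem \cite{Ku} then says that every complex structure sufficiently $C^\infty$-close to $J_\infty$ is isomorphic to it. So $N_i$ is biholomorphic to a C-space for large $i$. This contradiction proves Theorem \ref{thm:main}.

\section{Manifolds with $b_2=1$ and explicit curvature inequalities}

A rational curve with normalization $\varphi:\mathbb{P}^1\to N$ is {\it free} if $\varphi^*T'N$ has no summand of negative degree. We use the following result, which combines Proposition 1.5 and Theorem 35.2 of \cite{JL}.

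\begin{theorem}[Jiang-Li]\label{thm:JL}
A Fano manifold of Picard number one, on which every rational curve of least anticanonical degree is free, is rational homogeneous.
\end{theorem}

The passage from the curvature to the splitting type of $\varphi^*T'N$ is standard; compare \cite{Mok, FLW}, and \cite{Wang} for its use in holomorphic pinching.

\begin{lemma}\label{lm:curve}
Let $\varphi:\mathbb{P}^1\to N$ be a nonconstant holomorphic map to a K\"ahler manifold, with unit tangent direction $X$. Then $\frac{1}{2\pi}\int H(X)\,\varphi^*\omega\ge2$. If $\varphi^*T'N$ has a negative summand, there is a field of unit directions $Y\perp X$ with
\begin{equation}\label{eq:neg}
\frac{1}{2\pi}\int_{\mathbb{P}^1}R(X,\overline{X},Y,\overline{Y})\,\varphi^*\omega\le-1 .
\end{equation}
\end{lemma}

\begin{proof}
The line subbundle spanned by $X$ has degree at least two, and curvature decreases in holomorphic subbundles. This gives the first inequality. A negative summand gives a quotient line bundle $Q$ of degree at most $-1$. The subbundle spanned by $X$ maps to zero in $Q$ for degree reasons. Let $Y$ span the orthogonal complement of the kernel of the quotient map. Then $Y\perp X$, and (\ref{eq:neg}) holds because curvature increases in quotients.
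\end{proof}

For orthonormal $X,Y$, the average over $\theta$ of $H\big((X+e^{\sqrt{-1}\theta}Y)/\sqrt2\big)$ equals $\frac14(H(X)+H(Y))+R(X,\overline{X},Y,\overline{Y})$. This gives Berger's inequality
\begin{equation}\label{eq:berger}
R(X,\overline{X},Y,\overline{Y})\ge\min H-\tfrac12\max H .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:b2} and Corollary \ref{cor:convex}]
Assume (ii). On a rational curve of anticanonical degree $\iota$ we have $\frac{1}{2\pi}\int\Ric(X,\overline{X})\,\varphi^*\omega=\iota$. So (\ref{eq:neg}) is impossible, and Theorem \ref{thm:JL} gives (i).

Under the hypothesis of the corollary, averaging over orthonormal pairs gives $S>0$. As $b_2=1$, $N$ is Fano. Since $\iota\le n+1$ by \cite{Mori}, the same argument applies.

Assume (iii), and let $a=\deg C$. By Lemma \ref{lm:curve}, $\max H\ge2/a$. So $\min H>0$, hence $S>0$ and $N$ is Fano. By (\ref{eq:berger}),
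$$R(X,\overline{X},Y,\overline{Y})\ge\tfrac12\max H-(\max H-\min H)>-\frac1a .$$
Since $b_2=1$, the rational curves of least anticanonical degree have degree at most $a$. By Lemma \ref{lm:curve} they are free, and (i) follows.

Assume (i). Embed $N=G/P$ by the fundamental representation attached to $P$, with a Hermitian product invariant under a compact form of $G$. The image contains a line $C$. The induced metric is invariant, and $b_2=1$ gives $\Ric=\iota g$. The Gauss equation gives $H\le2$. By the theorem of Li-Petersen \cite{LP} (see \cite{Lee} for another proof), every invariant K\"ahler metric on a C-space has $H>0$. So (iii) holds. By (\ref{eq:berger}), $R(X,\overline{X},Y,\overline{Y})>-1$, which is (ii).

For the sharpness, let $k\ge5$ and $\sigma=\sum_{j\le k/2}dz_{2j-1}\wedge dz_{2j}$ on $\mathbb{C}^k$. Let $N_k$ be the variety of $\sigma$-isotropic $2$-planes, with the metric induced by the Pl\"ucker embedding. Take such a plane $W$, with an orthonormal basis $u,v$. The map $(x,y)\mapsto\operatorname{span}(u+x,v+y)$, for $x,y\in W^\perp$, gives normal coordinates on the Grassmannian. In them $N_k$ has the equation
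$$\sigma(x,v)+\sigma(u,y)+\sigma(x,y)=0 .$$
The linear part has squared norm $q=2$ if $k$ is even, and $q=2-|u_k|^2-|v_k|^2\ge1$ if $k$ is odd. So $N_k$ is a smooth hyperplane section of the Grassmannian. It has dimension $2k-5$, $b_2=1$ and index $k-1$, and it contains lines. For $|x|^2+|y|^2=1$ the Gauss equation gives
$$2\ge H=2-4|x\wedge y|^2-\frac{4|\sigma(x,y)|^2}{q}\ge1-\frac1q .$$
For odd $k$ we get $(\max H-\min H)\deg C\le2$ on a line $C$. But $N_k$ is then an odd symplectic Grassmannian, which is not homogeneous \cite{Mihai}.
\end{proof}

For even $k\ge6$, $N_k$ is a non-symmetric C-space and the induced metric is invariant. Here $\Ric=(k-1)g$, $n+1=2k-4$, and $R(X,\overline{X},Y,\overline{Y})\ge-\frac12$ by (\ref{eq:berger}). So these spaces satisfy the hypothesis of Corollary \ref{cor:convex}.

On maps of rank one, the condition $^d$CQB$>0$ of \cite{Ni} reads $\Ric(X,\overline{X})+R(X,\overline{X},Y,\overline{Y})>0$ for unit vectors $X,Y$. Condition (ii) of Theorem \ref{thm:b2} is this inequality, on orthonormal pairs, with its second term weighted by the pseudoindex.

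The results above leave the following questions open. {\it (a) Can the cone in Theorem \ref{thm:main} be chosen convex, or with an explicit $\varepsilon_n$? (b) Is a compact K\"ahler manifold with $\Ric>0$ homogeneous as soon as its curvature tensors at any two points are unitarily equivalent, with no model prescribed?}

\end{document}
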